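\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dbar{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cP{\mathcal P}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\ft{\mathfrak t}
\def\fa{\mathfrak a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Extreme Eigenvalues of Multilevel Toeplitz Matrices]
{On the Extreme Eigenvalues and the Trace Asymptotics of
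 Multilevel Toeplitz Matrices with Analytic Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz matrices, extreme eigenvalues, condition number,
 trace asymptotics, residue measures}

\begin{abstract}
Given a nonnegative real analytic function $f$ on a torus, we find the
leading asymptotics of the small eigenvalues of its Toeplitz matrices $T_N$
on a dilated domain $N\Omega$. No assumption is made on the zero set of $f$.
If $\Omega$ is convex and $m$ is the highest order to which $f$ vanishes, then
$N^m$ times the $j$-th eigenvalue has a positive limit for every $j$. This
extends theorems of Kac--Murdock--Szeg\H{o}, Parter and Widom to arbitrary
analytic symbols. On Lipschitz domains we show that the counting function at
each scale $N^{-\alpha}$, and the trace of each negative power of $T_N$,
behave like a power of $N$ times a power of $\log N$. The coefficients are
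expressed by means of residue measures on a space of polynomials.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A real function $f$ on $\T^d=\R^d/2\pi\Z^d$ with Fourier coefficients $f_n$,
together with a bounded open set $\Omega\subset\R^d$, determines the Hermitian
matrices
\[ T_N=(f_{n-n'})_{n,n'\in\Omega_N},\qquad \Omega_N=N\Omega\cap\Z^d. \]
When $\Omega$ is a cube these are the usual multilevel Toeplitz matrices. By
Szeg\H{o}'s theorem, their eigenvalues
$\lambda_1(N)\le\lambda_2(N)\le\dots$ are asymptotically distributed like the
values of $f$, see \cite{GS,Ty}. That theorem does not describe the eigenvalues
which approach $\min f$, and it is these that govern the conditioning of
$T_N$. Let us normalize $\min f=0$.

For $d=1$ the answer is classical. If $f$ has a single zero, of even order
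$m$, then $N^m\lambda_j(N)$ converges to the $j$-th Dirichlet eigenvalue of a
differential operator of order $m$. This is due to M.~Kac, W.~Murdock and
G.~Szeg\H{o} \cite{KMS} for $m=2$, and to S.~Parter and H.~Widom in general,
cf.\ \cite{Pa,Wi58,BW}. Widom \cite{Wi63} obtained the analogous theorem for
convolution operators in several variables whose symbol has an isolated
extremum of elliptic type. Estimates for the order of magnitude of
$\lambda_1(N)$, including multilevel cases, can be found in \cite{BG,Se}.

In one variable every zero of an analytic symbol is isolated and elliptic. In
several variables the zeros may form any compact analytic set. Already the
symbol $(\cos\theta_1+\cos\theta_2-E)^2$, $|E|<2$, vanishes on a curve, and
this curve has nodes when $E=0$. For general symbols there is no single
limiting operator, and to our knowledge even the existence of
$\lim N^m\lambda_1(N)$ has remained open. The aim of this paper is to
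determine the leading behavior of the bottom of the spectrum for every
analytic symbol and at every power scale.

Let $f\ge0$ be real analytic and not identically zero, and let $m$ be the
highest order to which it vanishes. It is useful to attach to a frequency
$\theta$ and a scale $h=1/N$ the Taylor polynomial
\[ J(\theta,h)(\eta)=\sum_{|\gamma|\le m}
   \frac{\partial^\gamma f(\theta)}{\gamma!}\,(h\eta)^\gamma . \]
Near the frequency $\theta$, the matrix $T_N/\lambda$ resembles the Dirichlet
realization $A_q$ on $\Omega$ of the constant coefficient operator $q(D)$,
where $q\approx J(\theta,h)/\lambda$. These model operators need not be
elliptic and may have continuous spectrum. They are introduced in
Section~\ref{Models}.

In Section~\ref{Asymptotics} we prove three results. First, if $\Omega$ is
convex, then for every $j$
\[ \lambda_j(N)\sim\Lambda_j\,N^{-m}\quad\text{as }N\to\infty, \]
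where $\Lambda_j>0$ is given by a variational formula in terms of the $A_q$
(Theorem~\ref{thm:extreme}). In particular, this gives the exact asymptotics
of the condition number. Second, if $\Omega$ is Lipschitz and $0<\alpha\le m$,
then for $g\in C_c([0,\infty))$
\[ \Tr g(N^\alpha T_N)=N^{d-b}(\log N)^{k}
   \Big(\int\langle g(A_q)1,1\rangle\,d\nu_\alpha(q)+o(1)\Big), \]
where the exponents $b$, $k$ and the nonzero measure $\nu_\alpha$ depend only
on $f$ and $\alpha$ (Theorem~\ref{thm:count}). Third, for every $p>0$
\[ \Tr T_N^{-p}\sim C_p\,N^{d-b_p}(\log N)^{k_p},\qquad C_p>0,\quad
   0\le k_p\le d \]
(Theorem~\ref{thm:powers}). We consider only scalar symbols and leading terms.

The proofs combine the scaling limits of Section~\ref{Scaling} with the
analysis of Laplace and Mellin transforms in Section~\ref{Transforms}. Several
of the ingredients have a long history. The models $q$ are analogues of
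L.~H\"ormander's localizations at infinity, and Lemma~\ref{lem:unc} is a
variant of his inequality for $p(D)$ \cite{Ho55,Ho2} and of the
Logvinenko--Sereda theorem \cite{LS}. Counting eigenvalues by cells in phase
space follows C.~Fefferman \cite{Fe}. Expanding a trace in plane waves is the
method of Berezin and Li--Yau, cf.\ \cite{Ge}. Power-logarithmic spectral
asymptotics for hypoelliptic polynomials go back to N.~Nilsson \cite{Ni}. The
use of resolution of singularities for such integrals comes from \cite{At},
and the limiting measures are akin to the residue measures of \cite{CT}.
Finally, degenerate minima of symbols have been studied in other spectral
problems, for instance for Lifshitz tails in dimension two \cite{KW} and for
Berezin--Toeplitz operators \cite{De}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localized symbols and model operators}\label{Models}
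%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout, $f\ge0$ is real analytic on $\T^d$, has a zero, and is not
identically zero. Its order of vanishing is finite and upper semicontinuous,
so it has a maximum $m\ge2$. The set $\Omega$ is bounded, open, nonempty, and
has Lipschitz boundary. Whenever $N$ occurs, $h=1/N$. We write
$\langle\eta\rangle=1+|\eta|$ and $\dbar\theta=(2\pi)^{-d}d\theta$, and $\vol$
denotes the measure $\dbar\theta$ on $\T^d$.

For finitely supported $u,u':\Z^d\to\C$ put
\[ \hat u(\theta)=\sum_n u(n)e^{-in\cdot\theta},\qquad
 \ft(u,u')=\int_{\T^d}f\,\hat u\,\overline{\hat u'}\,\dbar\theta,\qquad
 \ft(u)=\ft(u,u). \]
With the convention $f_n=\int fe^{in\cdot\theta}\dbar\theta$, the matrix $T_N$
is the operator of the form $\ft$ on $\ell^2(\Omega_N)$. We let
$\cN_N(\lambda)$ be the number of its eigenvalues in $[0,\lambda]$. On $\R^d$
we use $\hat v(\eta)=\int e^{-ix\cdot\eta}v(x)\,dx$.

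\subsection*{The weight $\boldsymbol w$}
Let $\cP$ be the space of real polynomials on $\R^d$ of degree at most $m$,
and let $\|q\|$ be the Euclidean norm of the coefficients of $q$. Set
\[ w(\theta,h)=\|J(\theta,h)\|. \]
Note that $f(\theta)\le w(\theta,h)$.

\begin{lemma}\label{lem:w}
For $0<h\le1$, $\theta\in\T^d$ and $\eta\in\R^d$ we have
\begin{gather}
 w(\theta,h)\ge ch^m,\qquad
 w(\theta+h\eta,h)\le C\langle\eta\rangle^m\,w(\theta,h),\label{temperate}\\
 |f(\theta+h\eta)-J(\theta,h)(\eta)|\le Ch|\eta|^{m+1}w(\theta,h).
 \label{taylor}
\end{gather}
\end{lemma}
\begin{proof}
By the definition of $m$, the continuous function $w(\cdot,1)$ is positive.
Since $w(\theta,h)\ge h^mw(\theta,1)$, the first bound follows. For
$|\gamma|\le m$, Taylor's formula gives
\[ h^{|\gamma|}|\partial^\gamma f(\theta+h\eta)|\le
 C\langle\eta\rangle^m\Big(\sum_{|\beta|<m}h^{|\beta|}|\partial^\beta f(\theta)|
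 +h^m\Big), \]
and it bounds the left side of \eqref{taylor} by $C|h\eta|^{m+1}$. In both
places we now use $h^m\le w/c$.
\end{proof}

\subsection*{An uncertainty inequality}
We treat the lattice and the continuum together. For $h=1/N$ let
$X_h=\R^d/2\pi N\Z^d$, and let $\mathcal E_h(R)$ consist of the Fourier
transforms of measures supported in $h\Z^d\cap\{|x|\le R\}$. For $h=0$ let
$X_0=\R^d$, and let $\mathcal E_0(R)$ consist of the Fourier transforms of
smooth functions supported in $\{|x|\le R\}$.

Suppose that $\omega>0$ is continuous on $X_h$ and satisfies
\begin{equation}\label{omega}
 \omega(\xi+\eta)\le C_0\langle\eta\rangle^m\omega(\xi),
\end{equation}
and put $\|U\|_\omega^2=\int_{X_h}\omega|U|^2$. Multiplication by
$\chi\in C_c^\infty(\R^d)$ replaces a Fourier transform $U$ by
$U_\chi=\int\hat\chi(\eta)U(\cdot-\eta)\dbar\eta$. By Minkowski's inequality,
\begin{equation}\label{mult}
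 \|U_\chi\|_\omega\le C_0^{1/2}\|U\|_\omega
 \int\langle\eta\rangle^{m/2}|\hat\chi(\eta)|\,\dbar\eta .
\end{equation}

\begin{lemma}\label{lem:unc}
Given $R$ and $C_0$, there are $\eps_0>0$ and $C$, independent of $h$, with
the following property. Let $\omega$ satisfy \eqref{omega}, and let $a\ge0$ be
continuous on $X_h$. Assume that for each $\xi$ there is $q\in\cP$ with
$\|q\|=1$ and
\[ |a(\xi+\eta)/\omega(\xi)-q(\eta)|\le\eps_0\quad\text{for }|\eta|\le1. \]
Then $\|U\|_\omega^2\le C\int_{X_h}a|U|^2$ for all $U\in\mathcal E_h(R)$.
\end{lemma}
\begin{proof}
Let $B=\{\eta\in\R^d:|\eta|\le1\}$ and $B'=\{\zeta\in\C^d:|\zeta|<2\}$. For
every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{local}
 \int_B|V|^2\le C_\delta\int_B|q||V|^2+\delta\int_{B'}|V|^2
\end{equation}
for all $V$ holomorphic in $B'$ and all $q\in\cP$ with $\|q\|=1$. Otherwise
there would be sequences $V_l$, $q_l$ with $\int_B|V_l|^2=1$,
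$\int_{B'}|V_l|^2\le1/\delta$ and $\int_B|q_l||V_l|^2\to0$. Montel's theorem
would give limits $V$, $q$ with $\int_B|V|^2=1$ and $qV=0$ on $B$. This is
impossible, because $q\ne0$ almost everywhere.

Let $\chi\in C_c^\infty$ equal $1$ for $|x|\le R$. Applying \eqref{mult} to
$\chi(x)e^{x\cdot y}$ gives $\|U(\cdot+iy)\|_\omega\le C\|U\|_\omega$ for
$|y|\le2$. Together with \eqref{omega} this yields
\begin{gather*}
 \int_{X_h}\omega(\xi)\int_{B'}|U(\xi+\zeta)|^2d\zeta\,d\xi
 \le C_1\|U\|_\omega^2,\\
 I:=\int_{X_h}\omega(\xi)\int_{B}|U(\xi+\eta)|^2d\eta\,d\xi
 \ge c_1\|U\|_\omega^2 .
\end{gather*}
Both $I$ and $\|U\|_\omega$ are finite. Apply \eqref{local} to
$V=U(\xi+\cdot)$, multiply by $\omega(\xi)$, and integrate over $\xi$. We get
\[ (1-C_\delta\eps_0)I\le C_\delta|B|\int_{X_h}a|U|^2
   +\delta C_1\|U\|^2_\omega . \]
It remains to take $\delta=c_1/(4C_1)$ and $\eps_0=1/(2C_\delta)$.
\end{proof}

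By Lemma~\ref{lem:w}, the hypotheses hold for $a(\xi)=f(h\xi)$ and
$\omega(\xi)=w(h\xi,h)$ once $h$ is small. Hence, for all large $N$,
\begin{equation}\label{uncertainty}
 \int_{\T^d}w(\theta,h)|\hat u(\theta)|^2\dbar\theta\le C_*\,\ft(u),
 \qquad u\in\ell^2(\Omega_N).
\end{equation}
In particular, $\lambda_1(N)\ge cN^{-m}$.

\subsection*{The operators $\boldsymbol{A_q}$}
We extend functions on $\Omega$ by zero. Given a nonnegative $q\in\cP$, let
$A_q$ be the selfadjoint operator in $L^2(\Omega)$ associated with the closed
form
\[ \fa_q(u)=\int_{\R^d}q\,|\hat u|^2\dbar\eta,\qquad
 \mathcal D_q=\{u\in L^2(\Omega):\fa_q(u)<\infty\}. \]
Let $\mu_q$ be the spectral measure of $A_q$ at the constant function $1$.
It has total mass $|\Omega|$. For $g\in C_c([0,\infty))$ we put
\[ F_g(q)=\int g\,d\mu_q=\langle g(A_q)1,1\rangle . \]

\begin{lemma}\label{lem:core}
The space $C_c^\infty(\Omega)$ is a core for $\fa_q$.
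\end{lemma}
\begin{proof}
We may assume $q\neq0$. Lemma~\ref{lem:unc} applies with $h=0$, $a=q$ and
$\omega(\xi)=\|q(\xi+\cdot)\|$. Applying it to mollifications of
$u\in\mathcal D_q$ and using Fatou's lemma, we find
$\|\hat u\|_\omega<\infty$. Since $q\le\omega$, it follows from \eqref{mult}
that $\chi u\in\mathcal D_q$ for $\chi\in C_c^\infty(\R^d)$.

By a partition of unity we may therefore assume that $u$ has small support.
As $\Omega$ is Lipschitz, there is then a vector $e$ with
$\supp u+te\subset\Omega$ for all small $t>0$. Translating $u$ by $te$ and
mollifying gives functions in $C_c^\infty(\Omega)$. They converge to $u$ in the
form norm by dominated convergence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling limits of Toeplitz forms}\label{Scaling}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{definition}
A \emph{scaling sequence} with limit $q\in\cP$ is a sequence of triples
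$(N,\theta,\lambda)$ with $N\to\infty$, $\lambda>0$ and
$J(\theta,h)/\lambda\to q$. We denote by $\cK$ the set of all such limits.
\end{definition}

Fix a scaling sequence and put $a_N(\eta)=f(\theta+h\eta)/\lambda$. By
Lemma~\ref{lem:w},
\begin{equation}\label{aN}
 a_N\to q\text{ locally uniformly},\qquad
 0\le a_N(\eta)\le C\langle\eta\rangle^m .
\end{equation}
Thus $q\ge0$. The \emph{rescaled transform} of $u$ at $\theta$ is
$U(\eta)=h^{d/2}\hat u(\theta+h\eta)$. With $Q_N=[-\pi N,\pi N]^d$ we have
\begin{equation}\label{plancherel}
 \|u\|^2=\int_{Q_N}|U|^2\dbar\eta,\qquad
 \lambda^{-1}\ft(u)=\int_{Q_N}a_N|U|^2\dbar\eta .
\end{equation}
To $v\in C_c^\infty(\R^d)$ we associate the wave packet
$v_\theta(n)=h^{d/2}e^{in\cdot\theta}v(hn)$. By Poisson summation, its rescaled
transform is $V(\eta)=\sum_{n}\hat v(\eta+2\pi Nn)$. Therefore
\begin{equation}\label{packet}
 V\to\hat v\text{ locally uniformly},\qquad
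 |V(\eta)|\le C_M\langle\eta\rangle^{-M}\text{ on $Q_N$ for every $M$}.
\end{equation}
In particular, $\|v_\theta\|\to\|v\|$ and
$\lambda^{-1}\ft(v_\theta)\to\fa_q(v)$.

\begin{lemma}\label{lem:profile}
Let $u_N\in\ell^2(\Omega_N)$ be bounded in norm. Along a subsequence, the
rescaled transforms $U_N$ converge locally uniformly to $\hat u$ for some
$u\in L^2(\Omega)$, called the \emph{profile} of $u_N$ at $\theta$. Along this
subsequence,
\[ \|u\|\le\liminf\|u_N\|,\qquad
 \fa_q(u)\le\liminf\lambda^{-1}\ft(u_N), \]
and for every $v\in C_c^\infty(\R^d)$,
\[ \langle u_N,v_\theta\rangle\to\langle u,v\rangle,\qquad
 \lambda^{-1}\ft(u_N,v_\theta)\to\int q\,\hat u\,\overline{\hat v}\,\dbar\eta. \]
\end{lemma}
\begin{proof}
The function $U_N$ is the Fourier transform of the measure
$h^{d/2}\sum_n u_N(n)e^{-in\cdot\theta}\delta_{hn}$. By the Cauchy--Schwarz
inequality, these measures have bounded total variation. Take a weak limit
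$u$, which is supported in $\overline\Omega$. The $U_N$ are uniformly bounded
and equicontinuous, so they converge to $\hat u$ locally uniformly.

Fatou's lemma and \eqref{plancherel} give the two inequalities. The first
shows that $u\in L^2$, and so $u\in L^2(\Omega)$ because $|\partial\Omega|=0$.
The last two limits follow from \eqref{aN}, \eqref{packet} and dominated
convergence.
\end{proof}

Let $e_\theta\in\ell^2(\Omega_N)$ be the plane wave
$e_\theta(n)=h^{d/2}e^{in\cdot\theta}$. Then $\|e_\theta\|^2\to|\Omega|$ and
$\langle u,e_\theta\rangle=U(0)$. Define
\[ G_{g}(N,\theta,\lambda)=\langle g(T_N/\lambda)e_\theta,e_\theta\rangle . \]

\begin{proposition}\label{prop:limit}
Let $g\in C_c([0,\infty))$. Along every scaling sequence with limit $q$ we have
$G_g(N,\theta,\lambda)\to F_g(q)$. Moreover, $\cK$ is closed and $F_g$ is
continuous on $\cK$. If $F_g|_{\cK}$ is extended continuously to $\cP$, then
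for every $K$
\begin{equation}\label{uniform}
 \sup_{w(\theta,h)\le K\lambda}
 \big|G_g(N,\theta,\lambda)-F_g(J(\theta,h)/\lambda)\big|\to0
 \quad\text{as }N\to\infty,
\end{equation}
the supremum being taken over both $\theta$ and $\lambda$.
\end{proposition}
\begin{proof}
For $t>0$ we have the variational formulas
\begin{align*}
 \langle(T_N/\lambda+t)^{-1}e_\theta,e_\theta\rangle
 &=\max_{u\in\ell^2(\Omega_N)}
 \big\{2\Re U(0)-\lambda^{-1}\ft(u)-t\|u\|^2\big\},\\
 \langle(A_q+t)^{-1}1,1\rangle
 &=\max_{u\in\mathcal D_q}\big\{2\Re\hat u(0)-\fa_q(u)-t\|u\|^2\big\}.
\end{align*}
Insert $u=v_\theta$, $v\in C_c^\infty(\Omega)$, in the first formula. By
Lemma~\ref{lem:core}, the lower limit of the first quantity is at least the
second. Conversely, the maximizers in the first formula have norm at most
$\|e_\theta\|/t$. Passing to their profiles shows that the upper limit of the
first quantity is at most the second. The functions $(x+t)^{-1}$, $t>0$, span
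a dense subspace of $C_0([0,\infty))$, so the first assertion follows.

Now let $q_l\in\cK$ and $q_l\to q$. For each $l$ choose a triple with $N\ge l$
for which $J/\lambda$ is within $1/l$ of $q_l$ and $G_g$ is within $1/l$ of
$F_g(q_l)$. These triples form a scaling sequence with limit $q$. Hence
$q\in\cK$ and $F_g(q_l)\to F_g(q)$. Finally, a sequence violating
\eqref{uniform} would contain a scaling sequence, contrary to what we have
just proved.
\end{proof}

We next turn to the trace. If $\psi_j$ are orthonormal eigenvectors of $T_N$,
then $G_g=h^d\sum_jg(\lambda_j/\lambda)|\hat\psi_j(\theta)|^2$. Consequently,
\[ \Tr g(T_N/\lambda)=N^d\int_{\T^d}G_g(N,\theta,\lambda)\,\dbar\theta. \]
Fix a continuous nonincreasing function $\varphi$ on $[0,\infty)$ that equals
$1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put
$\varphi_K(q)=\varphi(\|q\|/K)$. If $\lambda_j\le S\lambda$, then
\eqref{uncertainty} gives
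$\int_{w>K\lambda}|\hat\psi_j|^2\dbar\theta\le C_*S/K$. Thus, for every bounded
$g\ge0$ supported in $[0,S]$, all large $N$, and all $\lambda>0$,
\begin{equation}\label{sandwich}
 \Big(1-\frac{C_*S}{K}\Big)\Tr g(T_N/\lambda)
 \le N^d\!\int_{\T^d}\varphi_K(J/\lambda)\,G_g\,\dbar\theta
 \le\Tr g(T_N/\lambda).
\end{equation}

\begin{proposition}\label{prop:order}
There are $c,C>0$ such that for all large $N$ and all $\lambda>0$,
\[ cN^d\vol\{w(\cdot,h)\le c\lambda\}\le\cN_N(\lambda)
   \le CN^d\vol\{w(\cdot,h)\le C\lambda\}. \]
Consequently, $\Tr T_N^{-p}\asymp N^d\int w(\theta,h)^{-p}\dbar\theta$ for
each $p>0$.
\end{proposition}
\begin{proof}
The upper bound is \eqref{sandwich} with $g=1_{[0,1]}$ and $K=2C_*$. For the
lower bound, fix $v\in C_c^\infty(\Omega)$ with $\|v\|=1$, and let
$\Pi=1_{[0,\lambda]}(T_N)$. By \eqref{temperate} and \eqref{packet} we have
$\ft(v_\theta)\le Cw(\theta,h)$. So if $w(\theta,h)\le c\lambda$ with $c$
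small, then
\[ \|\Pi v_\theta\|^2\ge\|v_\theta\|^2-\ft(v_\theta)/\lambda\ge1/2. \]
On the other hand, Parseval's identity gives
$N^d\int\|\Pi v_\theta\|^2\dbar\theta\le\|v\|_\infty^2\,\cN_N(\lambda)$. The
last assertion follows from
$\Tr T_N^{-p}=p\int_0^\infty\cN_N(\lambda)\lambda^{-p-1}d\lambda$.
\end{proof}

\begin{remark}
Analyticity has not been used so far. The results above hold for every smooth
$f\ge0$ whose zeros have finite order.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laplace integrals and residue measures}\label{Transforms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By \eqref{uniform} and \eqref{sandwich}, the traces are controlled by the
distribution in $\cP$ of the polynomials $J(\theta,h)/\lambda$. We first
isolate the elementary mechanism that produces the logarithms.

Let $\ell_i$, $i\in I$, be finitely many linear forms on $\R^r$, let
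$\kappa_i\in\R$, and put $P=\{x:\ell_i(x)\ge\kappa_i\text{ for all }i\}$. Given
a linear form $B$ and $\Psi\in C_c([0,\infty)^I)$, consider
\[ \mathcal I(L)=\int_{\R^r}
   \Psi\big((e^{L\kappa_i-\ell_i(x)})_{i\in I}\big)\,e^{-B(x)}dx . \]

\begin{lemma}\label{lem:laplace}
If $P$ is empty, then $\mathcal I(L)=0$ for large $L$. Suppose instead that $B$
attains its minimum $b$ over $P$ exactly on a compact face $F$ of dimension
$k$. Let $I_F$ be the set of $i$ with $\ell_i=\kappa_i$ on $F$, and let $E$ be
the orthogonal complement of the direction space of $F$. Then
\begin{equation}\label{laplace}
 \lim_{L\to\infty}e^{bL}L^{-k}\mathcal I(L)
 =|F|\int_E\Psi(z(x'))\,e^{-B(x')}dx'.
\end{equation}
Here $z_i(x')=e^{-\ell_i(x')}$ for $i\in I_F$ and $z_i(x')=0$ otherwise, and
$|F|$ is the $k$-dimensional volume of $F$, equal to $1$ if $k=0$.
\end{lemma}
\begin{proof}
On the support of the integrand we have $\ell_i(x)\ge L\kappa_i-C$ for all
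$i$. If $P$ is empty, Farkas' lemma gives $t_i\ge0$ with $\sum t_i\ell_i=0$ and
$\sum t_i\kappa_i>0$. The support is then empty for large $L$.

In the second case, linear programming duality gives $t_i\ge0$ with
$B=\sum t_i\ell_i$ and $b=\sum t_i\kappa_i$. So $B(x)-Lb$ is bounded below on
the support, uniformly in $L$. Hoffman's theorem \cite{Hof} states that the
distance from a point to a nonempty polyhedron is at most a constant times the
largest violation of the defining inequalities, the constant depending only on
their linear parts. Applied to $LF=\{x\in LP:B(x)\le Lb\}$, it gives
\[ \dist(x,LF)\le C\big(1+(B(x)-Lb)_+\big) \]
on the support. Hence the integrand of $e^{bL}\mathcal I(L)$ is bounded by
$Ce^{-c\dist(x,LF)}$.

Write $x=L\bar x+x'$, with $\bar x$ in the affine hull of $F$ and $x'\in E$.
Then $dx=L^kd\bar x\,dx'$, $B(x)-Lb=B(x')$, and
\[ \dist(x,LF)^2=L^2\dist(\bar x,F)^2+|x'|^2 . \]
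Thus dominated convergence applies, and the integrand tends to $0$ when
$\bar x\notin F$. If $\bar x$ is in the relative interior of $F$, then
$\ell_i(\bar x)>\kappa_i$ exactly for $i\notin I_F$, and the integrand tends to
$\Psi(z(x'))e^{-B(x')}$.
\end{proof}

\subsection*{Reduction to monomials}
We use Hironaka's theorem in the following form, cf.\ \cite{At,BM}. Given an
analytic function on $\T^d$ that is not identically zero, there are a compact
analytic manifold $Y$ and a surjective analytic map $\pi:Y\to\T^d$, which is a
diffeomorphism between open sets of full measure, with this property. Each
point of $Y$ is the center of coordinates in which the pullback of the function
and the Jacobian of $\pi$ are monomials times nonvanishing analytic functions.

Let $\Gamma$ be the set of $\gamma$ with $|\gamma|\le m$ and
$\partial^\gamma f\not\equiv0$, and apply the theorem to
$\prod_{\gamma\in\Gamma}\partial^\gamma f$. Each factor is then also a monomial
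times a unit. Cover $Y$ by finitely many such charts $(-1,1)^d$, and take a
partition of unity whose members are positive at the centers of their charts.
After splitting the charts into orthants, an integral over $\T^d$ becomes a
finite sum of \emph{pieces}. In each piece $y\in(0,1)^d$,
\begin{equation}\label{piece}
 J(\theta,h)(\eta)=\sum_{\gamma\in\Gamma}
   c_\gamma(y)\,h^{|\gamma|}y^{M_\gamma}\eta^\gamma,
\end{equation}
and the measure is $\varrho(y)\,y^{B}dy/(y_1\cdots y_d)$. Here $M_\gamma$ and
$B$ are multi-indices with all $B_i\ge1$. The $c_\gamma$ are continuous and
nonvanishing on $[0,1)^d$, and $\varrho\in C_c([0,1)^d)$ satisfies
$\varrho\ge0$ and $\varrho(0)>0$. To the piece we attach the polyhedra
\[ P_\alpha=\{x\in\R^d:\ x_i\ge0\text{ for all }i,\
   M_\gamma\cdot x\ge\alpha-|\gamma|\text{ for all }\gamma\in\Gamma\}. \]
For $\alpha\geq0$, the set $P_\alpha$ is nonempty exactly when
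$\alpha\le\min\{|\gamma|:M_\gamma=0\}$. By the definition of $m$, this minimum
exists and is at most $m$ in every piece. It equals $m$ in any chart that
contains a point over a zero of order $m$.

For $0\le\alpha\le m$, let $b(\alpha)$ be the least value of $B\cdot x$ on
$P_\alpha$, taken over all pieces. Let $k(\alpha)$ be the largest dimension of
a face on which this value is attained. Such faces are compact, because
$x\ge0$ and $B_i\ge1$, and $k(\alpha)\le d-1$. The function $b$ is the minimum
of finitely many values of parametric linear programs with integer data. Hence
$[0,m]$ splits into finitely many intervals with rational endpoints, on each of
which $b$ is affine with rational coefficients. We have $b(0)=0$, and
$b(\alpha)>0$ for $\alpha>0$.

\begin{proposition}\label{prop:residue}
Let $0<\alpha\le m$. There is a nonzero Radon measure $\nu_\alpha$ on $\cP$,
supported in $\cK$, such that for every $\phi\in C_c(\cP)$, as $h\to0^+$,
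\begin{equation}\label{residue}
 \int_{\T^d}\phi\big(h^{-\alpha}J(\theta,h)\big)\dbar\theta
 =h^{b(\alpha)}|\log h|^{k(\alpha)}\Big(\int\phi\,d\nu_\alpha+o(1)\Big).
\end{equation}
For all but finitely many $\alpha$ we also have
\begin{equation}\label{homog}
 \int\phi(q/t)\,d\nu_\alpha(q)=t^{b'(\alpha)}\int\phi\,d\nu_\alpha,\qquad t>0.
\end{equation}
\end{proposition}
\begin{proof}
Put $h=e^{-L}$ and $y_i=e^{-x_i}$. By \eqref{piece}, each piece of the integral
has the form $\mathcal I(L)$, with $P=P_\alpha$ and
\[ \Psi(y,z)=\varrho(y)\,
  \phi\Big(\sum_{\gamma\in\Gamma}c_\gamma(y)z_\gamma\eta^\gamma\Big). \]
This function has compact support, since the $|c_\gamma|$ are bounded below on
$\supp\varrho$. Lemma~\ref{lem:laplace} now gives \eqref{residue}. Only the
pieces that realize $b(\alpha)$ and $k(\alpha)$ contribute to the limit. The
limit is a positive functional of $\phi$, and hence a Radon measure. If
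$\supp\phi$ is disjoint from $\cK$, then the left side of \eqref{residue}
vanishes for $h=1/N$ and large $N$. So the measure is supported in $\cK$.

To see that $\nu_\alpha\ne0$, take a contributing piece and let $\phi\ge0$ equal
$1$ on a large ball. Let $x'$ be the projection of $(t,\dots,t)$ onto $E$. The
forms indexed by $I_F$ vanish on the direction space of $F$, so they are not
changed by this projection. Hence at $z(x')$ we have $y_i\le e^{-t}$ and
$z_\gamma\le1$. For large $t$ the integrand in \eqref{laplace} is therefore
positive near $x'$.

It remains to prove \eqref{homog}. We discard $\alpha=m$ and the points where
$b$ is not differentiable. We also discard every $\alpha$ for which, in some
piece, the index set $I_F$ of the minimizing face occurs for no other value of
the parameter. Only finitely many values are lost.

For any other $\alpha$, consider a contributing piece. Choose
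$\alpha^*\ne\alpha$ with the same set $I_F$, a minimizer
$x^*\in P_{\alpha^*}$, and a point $x$ in the relative interior of $F$. The
vector $v=(x^*-x)/(\alpha^*-\alpha)$ satisfies $v_i=0$ and $M_\gamma\cdot v=1$
for the indices $i$ and $\gamma$ in $I_F$. Thus $x+\eps v\in P_{\alpha+\eps}$
for small $\eps$ of either sign, and so
$b(\alpha+\eps)\le b(\alpha)+\eps B\cdot v$. It follows that
$B\cdot v=b'(\alpha)$.

In \eqref{laplace}, translate $x'$ by $-\log t$ times the projection of $v$
onto $E$. This leaves $y$ fixed, multiplies each $z_\gamma$ by $t$, and
multiplies $e^{-B\cdot x'}$ by $t^{b'(\alpha)}$. This proves \eqref{homog}.
\end{proof}

\begin{remark}
By \eqref{residue}, the exponents do not depend on the resolution. They are
characterized by
\[ \vol\{w(\cdot,h)\le Kh^\alpha\}\asymp h^{b(\alpha)}|\log h|^{k(\alpha)}
   \quad\text{for each large }K. \]
Also, writing $b=b(\alpha)$ and $k=k(\alpha)$,
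\[ \int\phi\,d\nu_\alpha=\lim_{z\uparrow b}\frac{(b-z)^{k+1}}{k!}
  \int_0^1h^{-z-1}\int_{\T^d}\phi(h^{-\alpha}J)\,\dbar\theta\,dh . \]
Thus $\nu_\alpha$ is the leading coefficient at the first singularity of a
Mellin transform. We call it the \emph{residue measure} at the scale $\alpha$.
\end{remark}

\subsection*{The Mellin transform in $\boldsymbol\lambda$}
A further integration over $\lambda$ can raise the power of the logarithm by
one. Fix $\chi\in C_c([0,\infty))$ with $\chi\ge0$ and $\chi=1$ on
$[0,1+\max f]$. For $p>0$ set
\[ b_p=\min_{0\le\alpha\le m}\big(b(\alpha)-p\alpha\big). \]

\begin{proposition}\label{prop:mellin}
There are an integer $k_p$ with $0\le k_p\le d$ and a nonzero Radon measure
$\nu^p$, supported in $\cK$, such that for every $\phi\in C_c(\cP)$, as
$h\to0^+$,
\[ \int_0^\infty\!\!\int_{\T^d}\phi\big(J(\theta,h)/\lambda\big)
   \chi(\lambda)\lambda^{-p-1}\dbar\theta\,d\lambda
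 =h^{b_p}|\log h|^{k_p}\Big(\int\phi\,d\nu^p+o(1)\Big). \]
\end{proposition}
\begin{proof}
Put $\lambda=e^{-x_0}$, with $h$ and $y$ as before. Each piece has the form
$\mathcal I(L)$ on $\R^{d+1}$. The linear forms are $x_0,\dots,x_d$, with
$\kappa=0$, and $M_\gamma\cdot x-x_0$, with $\kappa=-|\gamma|$. The exponent is
$B\cdot x-px_0$, and $\Psi$ acquires the factor $\chi(\lambda)$.

The polyhedron is $\{(x_0,x):x_0\ge0,\ x\in P_{x_0}\}$. It contains the origin,
and $x_0\le m$ on it. So the minimum is attained on a compact face of dimension
at most $d$, and the least minimum over all pieces is $b_p$. We conclude as in
Proposition~\ref{prop:residue}. For the positivity we use the projection of the
point $x_0=0$, $x=(t,\dots,t)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalue asymptotics}\label{Asymptotics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
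Let $0<\alpha\le m$ and $\tau_N=N^{d-b(\alpha)}(\log N)^{k(\alpha)}$. Let
$g\ge0$ be continuous and supported in $[0,S]$, and take $\lambda=N^{-\alpha}$
in \eqref{sandwich}. By \eqref{uniform} and Proposition~\ref{prop:residue}, the
middle term divided by $\tau_N$ converges to
$I_K=\int\varphi_KF_g\,d\nu_\alpha$. Therefore, for $K>C_*S$,
\begin{equation}\label{limits}
 I_K\le\liminf\frac{\Tr g(N^\alpha T_N)}{\tau_N}
 \le\limsup\frac{\Tr g(N^\alpha T_N)}{\tau_N}\le\frac{I_K}{1-C_*S/K}<\infty .
\end{equation}
Letting $K\to\infty$, we find that the limit exists, is finite, and equals
$\int F_g\,d\nu_\alpha$. So
\[ \sigma_\alpha=\int\mu_q\,d\nu_\alpha(q) \]
is a Radon measure on $[0,\infty)$. It is nonzero, because $\nu_\alpha\ne0$ and
each $\mu_q$ has mass $|\Omega|$.

Since $A_{q/s}=A_q/s$, we have $\mu_q([0,s])=\mu_{q/s}([0,1])$. When
\eqref{homog} holds, it follows that
$\sigma_\alpha([0,s])=s^{b'(\alpha)}\sigma_\alpha([0,1])$. In that case
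$\sigma_\alpha$ has no atoms in $(0,\infty)$, and $\sigma_\alpha([0,1])>0$. We
have established the following.

\begin{theorem}\label{thm:count}
Let $f\ge0$ be real analytic on $\T^d$ with maximal order of vanishing $m$,
$0<m<\infty$, and let $\Omega$ be a bounded Lipschitz open set. For
$0<\alpha\le m$ and $g\in C_c([0,\infty))$,
\[ \Tr g(N^\alpha T_N)=N^{d-b(\alpha)}(\log N)^{k(\alpha)}
 \Big(\int\langle g(A_q)1,1\rangle\,d\nu_\alpha(q)+o(1)\Big). \]
Hence, for every $s>0$ that is not an atom of the nonzero measure
$\sigma_\alpha$,
\[ \cN_N(sN^{-\alpha})=N^{d-b(\alpha)}(\log N)^{k(\alpha)}
   \big(\sigma_\alpha([0,s])+o(1)\big). \]
For all but finitely many $\alpha$, this holds for every $s>0$, and
$\sigma_\alpha([0,s])=C_\alpha s^{b'(\alpha)}$ with $C_\alpha>0$.
\end{theorem}

No other powers need to be considered, since $\lambda_1(N)\ge cN^{-m}$.

\begin{theorem}\label{thm:powers}
Under the same assumptions, for every $p>0$ there is $C_p\in(0,\infty)$ such
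that
\[ \Tr T_N^{-p}\sim C_p\,N^{d-b_p}(\log N)^{k_p}. \]
Moreover, $C_p=\int F_g\,d\nu^p$ for any continuous $g\ge0$ supported in
$[1,2]$ with $\int g(x)x^{p-1}dx=1$.
\end{theorem}
\begin{proof}
The eigenvalues of $T_N$ do not exceed $\max f$, so
\[ \Tr T_N^{-p}=\int_0^\infty\Tr g(T_N/\lambda)\,
   \chi(\lambda)\lambda^{-p-1}d\lambda . \]
Integrate \eqref{sandwich} against $\chi(\lambda)\lambda^{-p-1}d\lambda$. The
estimate \eqref{uniform} is uniform in $\lambda$, so
Proposition~\ref{prop:mellin} applies. We obtain the analogue of
\eqref{limits}, and hence the finite limit $C_p$.

For positivity, choose $\phi$ with $\int\phi\,d\nu^p>0$. The integral in
Proposition~\ref{prop:mellin} is at most $C\int w^{-p}\dbar\theta$, because
$\lambda\ge cw$ on the support of its integrand. By
Proposition~\ref{prop:order}, this is at most $C'N^{-d}\Tr T_N^{-p}$. Thus
$C_p>0$.
\end{proof}

\subsection*{The extreme eigenvalues}
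Theorem~\ref{thm:count} with $\alpha=m$ does not determine the individual
eigenvalues, since it ignores any family of $o(\tau_N)$ of them. We now have to
take all the models into account, and not only those charged by $\nu_m$.

\begin{definition}
A family $(q_1,\dots,q_r)$ in $\cP$ is \emph{admissible} if, along some
sequence $h\to0^+$, there are points $\theta_i=\theta_i(h)$ such that
\begin{equation}\label{admissible}
 h^{-m}J(\theta_i,h)\to q_i,\qquad
 \dist(\theta_i,\theta_{i'})/h\to\infty\quad\text{for }i\ne i'.
\end{equation}
Let $\Lambda_j(\Omega)$ be the infimum, over all admissible families, of the
$j$-th min--max value of $A_{q_1}\oplus\dots\oplus A_{q_r}$.
\end{definition}

The Taylor polynomial at a zero of order $m$ is an admissible family, so
$\Lambda_j(\Omega)<\infty$. For an admissible family the points in
\eqref{admissible} can in fact be chosen for \emph{all} small $h$. Indeed, the
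function
\[ h\mapsto\inf_{\theta_1,\dots,\theta_r}\Big\{\sum_i\|h^{-m}J(\theta_i,h)-q_i\|
   +\sum_{i\ne i'}\frac h{\dist(\theta_i,\theta_{i'})}\Big\} \]
is globally subanalytic. Such functions are monotone near $0^+$, see \cite{DM}.
It tends to zero along a sequence, and therefore as $h\to0^+$.

Replacing $h$ by $h/t$ shows that admissibility is preserved by the map
$q\mapsto t^mq(\cdot/t)$. Since $A_q$ on $x_0+t\Omega$ is unitarily equivalent
to $A_{q(\cdot/t)}$ on $\Omega$, we get
\begin{equation}\label{dilation}
 \Lambda_j(x_0+t\Omega)=t^{-m}\Lambda_j(\Omega).
\end{equation}

\begin{theorem}\label{thm:extreme}
Let $f$ be as in Theorem~\ref{thm:count}, and let $\Omega$ be bounded, open and
convex. Then for every $j\ge1$,
\[ \lim_{N\to\infty}N^m\lambda_j(N)=\Lambda_j(\Omega)\in(0,\infty). \]
\end{theorem}
\begin{proof}
Positivity of the limit will follow from $\lambda_1(N)\ge cN^{-m}$. All scaling
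sequences below have $\lambda=h^m$.

\emph{Upper bound.} Let $\delta>0$. By Lemma~\ref{lem:core}, there are an
admissible family and a $j$-dimensional subspace of
$C_c^\infty(\Omega)^r$ on which the Rayleigh quotient of
$\bigoplus\fa_{q_i}$ is below $\Lambda_j(\Omega)+\delta$. Choose $\theta_i$ as
in \eqref{admissible} for every $h=1/N$, and map $(v_i)$ to
$\sum_i(v_i)_{\theta_i}\in\ell^2(\Omega_N)$.

By \eqref{packet}, a wave packet at $\theta_{i'}$ has profile zero at $\theta_i$
when $i\ne i'$. By Lemma~\ref{lem:profile}, the cross terms in the norm and in
$N^m\ft$ tend to zero. The diagonal terms tend to $\|v_i\|^2$ and
$\fa_{q_i}(v_i)$. The min--max principle gives
$\limsup N^m\lambda_j(N)\le\Lambda_j(\Omega)+\delta$.

\emph{Lower bound.} We use a concentration-compactness argument in frequency,
in the spirit of \cite{Li}. Let $\Omega'$ be the dilate of $\Omega$ by a factor
$t>1$ about one of its points, so that $\overline\Omega\subset\Omega'$. Put
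$s=\liminf N^m\lambda_j(N)$. By \eqref{dilation} it suffices to show that
$s\ge\Lambda_j(\Omega')$. Suppose, to the contrary, that
$s<s'<\Lambda_j(\Omega')$. Pass to a subsequence on which
$N^m\lambda_l(N)\to s_l\le s$ for $l=1,\dots,j$.

Call a sequence of frequencies $\theta$ \emph{low} if $N^mJ(\theta,h)$
converges to a polynomial $q$ such that $\inf\spec A_q\le s'$ on the domain
$\Omega'$. No further subsequence carries $j$ low sequences separated as in
\eqref{admissible}, since that would give $\Lambda_j(\Omega')\le s'$. Choose a
further subsequence that carries the largest possible number $r\ge0$ of
separated low sequences $\theta_1,\dots,\theta_r$. Denote their limits by
$q_1,\dots,q_r$.

We may assume that each eigenvector $\psi_l$, $l\le j$, has a profile $u_{l,i}$
at each $\theta_i$. By Lemma~\ref{lem:profile}, $u_{l,i}\in\mathcal D_{q_i}$
and
\[ \fa_{q_i}(u_{l,i},v)=s_l\langle u_{l,i},v\rangle,\qquad
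   v\in C_c^\infty(\Omega). \]
Lemma~\ref{lem:core} then gives $A_{q_i}u_{l,i}=s_lu_{l,i}$ on $\Omega$. If the
$j$ vectors $(u_{l,1},\dots,u_{l,r})$ were linearly independent, we would have
$\Lambda_j(\Omega')\le\Lambda_j(\Omega)\le s$. So there is a combination
$\psi=\sum c_l\psi_l$ with fixed coefficients and $\|\psi\|=1$, all of whose
profiles at the $\theta_i$ vanish. It satisfies $N^m\ft(\psi)\le s+o(1)$. Let
$Z(R)$ be the set of frequencies within distance $Rh$ of some $\theta_i$. By a
diagonal argument there are $R_N\to\infty$ with
$\int_{Z(2R_N)}|\hat\psi|^2\dbar\theta\to0$.

We now construct one more low sequence. Take $0\ne\rho\in C_c^\infty(\R^d)$
with $\overline\Omega+\supp\rho\subset\Omega'$, and put
\[ \psi^\theta=\frac{\rho_\theta*\psi}{\|\rho_\theta\|}\in\ell^2(\Omega'_N),
 \qquad
 \mathfrak m(\theta)=\int_{\T^d}\frac{\dist(\xi,\theta)}h\,
 |\widehat{\psi^\theta}(\xi)|^2\dbar\xi . \]
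Since $\widehat{\psi^\theta}(\xi)=\hat\rho_0(\xi-\theta)\hat\psi(\xi)/\|\rho_0\|$,
Fubini's theorem and \eqref{packet} give
\[ \int\|\psi^\theta\|^2\dbar\theta=1,\qquad
 \int\ft(\psi^\theta)\,\dbar\theta=\ft(\psi),\qquad
 \int\mathfrak m(\theta)\,\dbar\theta\le C_\rho . \]
They also give
\[ \int_{Z(R_N)}\|\psi^\theta\|^2\dbar\theta\le
   \int_{Z(2R_N)}|\hat\psi|^2\dbar\xi+\frac{C_\rho}{R_N}\to0 . \]
Choose $\eps>0$ with $s+\eps C_\rho<s'$. Then for large $N$,
\[ \int_{\T^d\setminus Z(R_N)}\big\{N^m\ft(\psi^\theta)
  +\eps\,\mathfrak m(\theta)-s'\|\psi^\theta\|^2\big\}\dbar\theta<0 . \]
Pick $\theta\notin Z(R_N)$ at which the integrand is negative. Let
$u_N=\psi^\theta/\|\psi^\theta\|$, and let $U_N$ be its rescaled transform at
$\theta$. Then
\[ N^m\ft(u_N)\le s',\qquad
   \int_{Q_N}|\eta|\,|U_N(\eta)|^2\dbar\eta\le s'/\eps . \]
The second bound places at least half of the mass of $|U_N|^2$ in a fixed ball.
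By \eqref{uncertainty} for $\Omega'$ and by \eqref{temperate}, it follows that
$N^mw(\theta,h)$ is bounded.

Along a subsequence, therefore, $N^mJ(\theta,h)\to q$ and $u_N$ has a profile
$u\in L^2(\Omega')$. The second bound also shows that no mass is lost, so
$\|u\|=1$, while $\fa_q(u)\le s'$. Thus $\theta$ is a low sequence separated
from $\theta_1,\dots,\theta_r$. This contradicts the maximality of $r$.
\end{proof}

The largest eigenvalue of $T_N$ tends to $\max f$, as one sees by testing with
a wave packet at a maximum point of $f$. Hence we obtain:

\begin{corollary}
For convex $\Omega$, the spectral condition number of $T_N$ is asymptotic to
$N^m\max f/\Lambda_1(\Omega)$. Here $\Lambda_1(\Omega)$ is the infimum of
$\inf\spec A_q$ over all limits $q$ of $h^{-m}J(\theta(h),h)$.
\end{corollary}

\subsection*{Szeg\H{o}'s formula revisited}
We finish by comparing Theorem~\ref{thm:count} with the prediction of
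Szeg\H{o}'s theorem.

\begin{corollary}\label{cor:szego}
If $0<\alpha<2$, then for every $s>0$
\[ \cN_N(sN^{-\alpha})\sim|\Omega|\,N^d\vol\{f\le sN^{-\alpha}\}. \]
\end{corollary}
\begin{proof}
Since $f\ge0$, we have $|\nabla f|^2\le Cf$. On the set $\{f\le Kh^\alpha\}$
this gives $h^{-\alpha}J=h^{-\alpha}f+O(h^{1-\alpha/2})$ in $\cP$. Hence
$\nu_\alpha$ is carried by the constant polynomials, and it is the limit of the
normalized distributions of $h^{-\alpha}f$. Replacing $h$ by $th$ shows that
$\nu_\alpha([0,s])$ is a positive multiple of $s^{b(\alpha)/\alpha}$. For
constant $q$ we have $\mu_q=|\Omega|\delta_q$, so
$\sigma_\alpha=|\Omega|\nu_\alpha$.
\end{proof}

The next case shows that the exponent $2$ cannot be improved. Suppose that
$d\ge2$ and that the zero set of $f$ is a smooth hypersurface $Z$ on which $f$
vanishes exactly to second order. Write the quadratic Taylor term at $z\in Z$
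as $(v(z)\cdot\eta)^2$, where $v(z)$ is a normal vector determined up to sign.
Let $\Omega$ be convex, and let $\ell(y,z)$ be the length of its chord parallel
to $v(z)$ through $y\in v(z)^\perp$.

\begin{corollary}
In this situation, for every $j$,
\[ \lim N^2\lambda_j(N)=\inf_{z\in Z}\frac{\pi^2|v(z)|^2}{\sup_y\ell(y,z)^2}. \]
For $\Omega=(0,1)^d$ this limit equals $\pi^2\min_{z\in Z}\max_i v_i(z)^2$.
Moreover, for all $s>0$ outside a countable set,
\[ \lim\frac{\cN_N(sN^{-2})}{N^{d-1}}=\frac1{(2\pi)^{d-1}}\int_Z\int_{v(z)^\perp}
 \Big\lfloor\frac{\sqrt s\,\ell(y,z)}{\pi|v(z)|}\Big\rfloor\,dy\,dS(z). \]
\end{corollary}
\begin{proof}
Here $m=2$. In the coordinates $\theta=z+ht\,v/|v|^2$, the polynomial $h^{-2}J$
is bounded only for bounded $t$, and it then approaches $q=(t+v\cdot\eta)^2$.
So $b(2)=1$, $k(2)=0$, and $\nu_2$ is the image of the measure
$(2\pi)^{-d}|v|^{-1}dt\,dS$.

The operator $A_q$ is a direct integral over the chords. On a chord of length
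$\ell$ its eigenvalues are $(\pi l|v|/\ell)^2$, $l\ge1$, and its eigenfunctions
are sines multiplied by $e^{-itx/|v|}$, where $x$ is arc length. Since
$d\ge2$, all min--max values of $A_q$ equal the bottom of its spectrum. This
gives the first formula. By Plancherel's theorem in $t$, each eigenfunction
contributes $2\pi$ to $\int\mu_q([0,s])\,|v|^{-1}dt$. This gives the second.
\end{proof}

Szeg\H{o}'s formula would give the last integral without the integer part,
which is strictly larger.

\begin{remark}
The logarithms do occur. Let $d=2$ and
$f=(2-2\cos\theta_1)(2-2\cos\theta_2)$. Then $m=4$, and
$w\asymp(|\theta_1|+h)^2(|\theta_2|+h)^2$ on $[-\pi,\pi]^2$. Let
$0<\alpha<4$. For fixed $K$ and $R$, the part of $\{w\le Kh^\alpha\}$ outside
the region $Rh<|\theta_1|,|\theta_2|<1/R$ has measure $O(h^{\alpha/2})$. Inside
that region $J=\theta_1^2\theta_2^2\,(1+O(1/R))$ in $\cP$. So $\nu_\alpha$ is
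carried by the constants, and computing the area under a hyperbola gives
\[ \cN_N(sN^{-\alpha})\sim\frac{|\Omega|}{2\pi^2}\min(\alpha,4-\alpha)\,
   \sqrt s\;N^{2-\alpha/2}\log N \]
for every Lipschitz $\Omega$. By Proposition~\ref{prop:order} we also have
$\Tr T_N^{-1/2}\asymp N^2(\log N)^2$. The analogous product of $d$ factors
shows that the bound $k_p\le d$ is attained in every dimension.
\end{remark}

\end{document}
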